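\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\begin{center}
{\Large\bf Obstructions to extended supersymmetry in\\ noncommutative quantum mechanics}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The supercharges of matrix Hamiltonians $P^2+V(X)$ on a noncommutative space of any even dimension are studied without an ansatz. For every anharmonic confining polynomial potential with nonzero Witten index, we prove that canonical fermions allow at most two supercharges, and that two occur only for holomorphic superpotentials. On the plane the bound $\N\le2$ holds for arbitrary fermions as soon as the number of vacua is odd. Noncommutativity thus breaks the $\N=4$ supersymmetry of Wess--Zumino mechanics to exactly $\N=2$, and no counterterm of lower degree restores it. For four components on the plane we classify all polynomial Hamiltonians with $\N\ge3$ and identify the obstruction with a term that is odd under time reversal.
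\end{abstract}

\section{Introduction}

Noncommuting coordinates arise in models of spacetime near the Planck length \cite{dfr} and in the low energy limit of open strings in a background field \cite{sw}. Quantum mechanics on a space with such coordinates \cite{sghr} is the simplest setting in which to ask which symmetries they allow.

Minimal supersymmetry is known to survive. It has been realized for the Pauli and Landau problems and for other models with magnetic interactions \cite{hkk,lsz,das,jc}. Ghosh \cite{ghosh} constructed two supercharges for any superpotential in any dimension, the second being the product of the first with the grading. He also noticed that the usual second supercharge of Witten's model \cite{wit} no longer gives the same Hamiltonian. Ben Geloun and Scholtz \cite{bgs} took up extended supersymmetry. They found that two of the four supercharges of the planar oscillator cease to be conserved, and argued that the loss of time reversal symmetry is responsible. For general potentials they observed that a commutator spoils the two dimensional factorization reviewed in \cite{ioffe}.

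These works test particular supercharges. They leave open whether other supercharges, counterterms or additional components could restore the lost symmetry, and we know of no earlier general bound. Here we prove such bounds for Hamiltonians $P^2+V(X)$ with a polynomial matrix potential. The supercharges may be arbitrary matrix polynomials in coordinates and momenta, and $\N$ counts the Hermitian ones.

Our main result, Theorem \ref{th1}, holds in every even dimension and for any number of components. If $V$ is confining and anharmonic, the Witten index is nonzero and the fermions are canonical, then $\N\le2$, and $\N=2$ forces a holomorphic superpotential. Theorem \ref{th2} drops the assumption on the fermions when the index is odd. In particular, an anharmonic confining system on the plane with a unique supersymmetric vacuum never has more than two supercharges. Theorem \ref{th3} treats four components on the plane, the setting of \cite{bgs}, with no assumption on confinement, index or fermions: three supercharges force $V$ to be constant. All three conclusions fail for commuting coordinates, and all hold however small the noncommutativity is.

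Section 2 fixes the notation and states the facts on elliptic operators that we use. Section 3 derives the bounds and applies them to four component systems and to Wess--Zumino models. Section 4 discusses their scope.

\section{Coordinate algebra and quantum operators}

We use units $\hbar=2m=1$ and sum over repeated coordinate indices. In dimension $D=2k$ the coordinates obey
\begin{equation}
[\hat x^i,\hat x^j]=i\theta^{ij},
\end{equation}
where $\theta^{ij}$ is real, antisymmetric and invertible, with inverse $\theta_{ij}$. They act irreducibly on $\mathcal H_c\simeq L^2(\mathbb R^k)$. As in \cite{sghr,bgs}, states belong to the space $\mathcal H_q=\mathcal H_c\otimes\overline{\mathcal H}_c$ of Hilbert--Schmidt operators, on which
\begin{equation}
X^i\psi=\hat x^i\psi,\qquad \tilde X^i\psi=\psi\hat x^i,\qquad P_i=\theta_{ij}(\tilde X^j-X^j).
\label{rep}
\end{equation}
The momenta commute, and $[P_i,F(X)]=-i\partial_iF(X)$. Operator identities are understood on the space $\mathcal S$ of Schwartz vectors.

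Matrix polynomials $F(X)$ are written in Weyl order. If $F$ and $F'$ have degrees at most $r$ and $r'$, let $f(x)$ and $f'(x)$ be their homogeneous parts of these degrees, which we call leading forms. The leading form of $FF'$ is $ff'$. In particular, a nonzero Hermitian $F$ satisfies $\deg F^2=2\deg F$. The trace over matrix indices $\tr[F,F']=\sum_{a,b}[F_{ab},F'_{ba}]$ is a sum of scalar commutators. Its part of degree $r+r'-2$ is therefore
\begin{equation}
i\tr\{f,f'\}_\theta,\qquad \{f,f'\}_\theta=\theta^{ij}\partial_if\,\partial_jf'.
\label{pb}
\end{equation}
Braces without the subscript $\theta$ denote anticommutators.

A square matrix polynomial of degree $r\ge1$ is elliptic if $f(x)$ is invertible for $x\ne0$. Put $\Lambda=(1+\hat x^i\hat x^i)^{1/2}$. We use two standard results.

\medskip\noindent
{\bf (E1)} \cite[Ch.~IV]{shubin} If $\deg F\le r$, then $\|Fu\|\le C\|\Lambda^ru\|$. If $F$ is elliptic of degree $r$, then also $\|\Lambda^ru\|\le C(\|Fu\|+\|u\|)$, and the closure of $F$ is a Fredholm operator with the domain of $\Lambda^r$. If moreover $F$ is Hermitian, its closure is self-adjoint, with compact resolvent and Schwartz eigenvectors.

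\medskip\noindent
{\bf (E2)} \cite{fed}, \cite[\S19.3]{hor} For elliptic $F$ the Fedosov--H\"ormander formula holds,
\begin{equation}
\ind F=\pm C_D\int_{S^{D-1}}\tr\,(f^{-1}{\rm d}f)^{D-1},
\label{fh}
\end{equation}
where $C_D$ depends only on $D$ and the sign on the orientation defined by $\theta$.

\medskip
The integral (\ref{fh}) vanishes in the following two cases.
\begin{itemize}
\item[(a)] For some constant matrix $f_0$, the matrix $f(x)+f_0$ is invertible on all of $\mathbb R^D$. Indeed, $f$ and $f+f_0$ are homotopic on a large sphere, and Stokes' theorem applies to the latter.
\item[(b)] $f(e^{tL}x)=f(x)$ for all $t$, where $L$ is real, invertible and antisymmetric. Indeed, the integrand is a form of top degree annihilated by the nowhere vanishing tangent field $Lx$.
\end{itemize}

\section{Supercharges of noncommutative Hamiltonians}

We consider on $\mathcal H_q\otimes\mathbb C^n$ the Hamiltonian
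\begin{equation}
H=P_iP_i+V(X),
\label{ham}
\end{equation}
with $V$ a Hermitian matrix polynomial. The grading is a constant Hermitian involution $\Gamma$. A supercharge is a Hermitian matrix polynomial in $X$ and $P$ that anticommutes with $\Gamma$ and squares to $H$. A system of $\N\ge1$ supercharges satisfies
\begin{equation}
\{Q_a,Q_b\}=2\delta_{ab}H,\qquad a,b=1,\dots,\N.
\end{equation}
We call $V$ \emph{confining} if it has degree $2d\ge2$ and its leading form $v(x)$ is positive definite for $x\ne0$. It is \emph{anharmonic} if $d\ge2$.

\subsection{General supercharges and the Witten index}

Write a supercharge $Q$ with all momenta on the right, and let $q(p)$ be its part of highest order in $P$, with $P$ replaced by a real vector $p$. This is a Hermitian matrix polynomial in $X$. If the order exceeded one we would have $q(p)^2=0$, hence $q(p)=0$. So the order is one, and $q(p)^2=|p|^2$ shows that $q(p)$ does not depend on $X$. Thus
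\begin{equation}
Q=\gamma^iP_i+\Phi(X),\qquad \{\gamma^i,\gamma^j\}=2\delta^{ij},
\end{equation}
with $\gamma^i$ and $\Phi$ Hermitian. The remaining terms of $Q^2=H$ give
\begin{equation}
\{\gamma^i,\Phi\}=0,\qquad V=\Phi^2-i\gamma^i\partial_i\Phi,\qquad [V,\gamma^i]=2i\,\partial_i\Phi,
\label{basic}
\end{equation}
the last relation being a consequence of the first two. Every real unit combination of the $Q_a$ is again a supercharge. Hence, for $a\ne b$,
\begin{equation}
\{\gamma_a^i,\gamma_b^j\}+\{\gamma_b^i,\gamma_a^j\}=0,\qquad
\{\gamma_a^i,\Phi_b\}+\{\gamma_b^i,\Phi_a\}=0.
\label{polar}
\end{equation}
These relations are algebraic and hold for $\theta=0$ as well.

The matrices $\gamma_a^i$ are the fermionic partners of the coordinates. We call them \emph{canonical} if all anticommutators $\{\gamma_a^i,\gamma_b^j\}$ are multiples of the identity, as happens when they are linear in fermionic creation and annihilation operators. This places no restriction on $\Phi_a$, which may contain further fermions, multi-fermion couplings and flavour matrices.

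Until the end of Section \ref{arb} we assume that $V$ is confining. By (\ref{basic}), $\Phi$ then has degree $d$ and its leading form satisfies $\phi^2=v$. Decompose $\mathbb C^n=\Sigma\otimes\mathcal E$, where $\Sigma$ is the irreducible module of the $\gamma^i$, of dimension $2^k$, with chirality $\gamma_*$. Both $\Gamma$ and $\Phi$ anticommute with all $\gamma^i$, and they anticommute with each other. In a suitable basis of $\mathcal E$, therefore,
\begin{equation}
\Gamma=\gamma_*\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Phi=\gamma_*\otimes\begin{pmatrix}0&\beta^\dag\\ \beta&0\end{pmatrix}.
\label{block}
\end{equation}
Since $\phi$ is invertible away from the origin, $\beta$ is square and elliptic.

We now express the Witten index through $\beta$. By (\ref{rep}), $Q$ is the value at $t=1$ of
\begin{equation}
Q(t)=\tilde Q+\Phi-t\,\gamma^i\theta_{ij}X^j,\qquad \tilde Q=\gamma^i\theta_{ij}\tilde X^j .
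\end{equation}
A rotation that makes $\theta$ block diagonal displays $\tilde Q$ as the supercharge of $k$ oscillators on $\overline{\mathcal H}_c\otimes\Sigma$. It has exactly one zero mode, of definite chirality. It anticommutes with $\Phi$, so $Q(0)^2=\tilde Q^2+\Phi^2$, where the two terms act on different tensor factors. By (E1), $Q(0)$ is essentially self-adjoint on $\mathcal S$, has compact resolvent, and has graded index $\pm\ind\beta$.

For $d\ge2$, (E1) gives $\|X^ju\|\le\epsilon\|Q(0)u\|+C_\epsilon\|u\|$ for every $\epsilon>0$. By the Kato--Rellich theorem all $Q(t)$ are essentially self-adjoint on $\mathcal S$, with a common domain and compact resolvent. For $d=1$ the same follows from (E1) in the variables $(X,\tilde X)$, because the leading form of $Q(t)$ has square $v(x)+|\theta^{-1}(\tilde x-tx)|^2$. In both cases the index does not depend on $t$.

The square of the closure of $Q$ is the Friedrichs extension of $H$, whichever supercharge we start from. Hence $H$ has discrete spectrum, and its Witten index is
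\begin{equation}
I=\operatorname{Tr}_{\ker H}\Gamma=\pm\ind\beta ,
\label{index}
\end{equation}
with $\beta$ acting on vectors with components in $\mathcal H_c$. This is a noncommutative form of the counting of vortex zero modes \cite{jr}. The same operator index gives the charge of noncommutative tachyon solitons \cite{hm}.

\subsection{Canonical fermions}

Assume that $I\ne0$, $d\ge2$ and $\N\ge2$, and that the fermions are canonical. We first show that $Q_2$ can contain no kinetic fermions beyond those of $Q_1$. Extra fermions would produce components of $\Phi_1$ that almost commute, and on a noncommutative space these cannot carry an index.

Write $\gamma=\gamma_1$, $\eta=\gamma_2$, $\Phi=\Phi_1$ and $\{\eta^i,\gamma^j\}=2K^{ij}$. The real matrix $K$ is antisymmetric by (\ref{polar}). The matrices $\chi^i=\eta^i-K^{ij}\gamma^j$ satisfy
\begin{equation}
\{\chi^i,\gamma^j\}=0,\qquad \{\chi^i,\chi^j\}=2G^{ij},\qquad G=1-KK^T\ge0 .
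\end{equation}
Rotate the coordinates so that $G={\rm diag}(G_1,\dots,G_m,0,\dots,0)$ with $G_\mu>0$. Then $\chi^i=0$ for $i>m$. Suppose that $m\ge1$, and define, using (\ref{polar}),
\begin{equation}
W^i=\tfrac12\{\chi^i,\Phi\}=\tfrac12\{\eta^i,\Phi\}=-\tfrac12\{\gamma^i,\Phi_2\}.
\end{equation}
Apply the identity $[A,\{B,C\}]+[B,\{C,A\}]+[C,\{A,B\}]=0$ to $(\gamma^j,\eta^i,\Phi)$ and to $(\eta^j,\gamma^i,\Phi_2)$. It shows that $W^i$ commutes with all $\gamma^j$ and $\eta^j$. Since $V$ commutes with the number $\{\eta^i,\gamma^j\}$, (\ref{basic}) also gives
\begin{equation}
4i\,\partial_jW^i=\{\eta^i,[V,\gamma^j]\}=-\{[V,\eta^i],\gamma^j\}=4i\,\partial_iW^j .
\end{equation}
As $W^j=0$ for $j>m$, the $W^\mu$ depend only on $u=(x^1,\dots,x^m)$.

For $\mu\le m$ put $\xi^\mu=\chi^\mu/\sqrt{G_\mu}$ and $B_\mu=W^\mu/\sqrt{G_\mu}$. Then
\begin{equation}
2[\Phi,B_\mu]=[\Phi^2,\xi^\mu],\qquad 2[B_\nu,B_\mu]=\{\xi^\nu,[\Phi,B_\mu]\}.
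\label{comm}
\end{equation}
By (\ref{basic}) for $Q_1$ and $Q_2$, both $V-\Phi^2$ and $[V,\xi^\mu]$ have degree at most $d-1$. So do the commutators (\ref{comm}). In particular, the Hermitian forms $\phi,b_1,\dots,b_m$ of degree $d$ belonging to $\Phi,B_1,\dots,B_m$ commute pairwise.

Let $T$ be a product of $\ell$ factors taken from $\Phi$ and the $B_\nu$. Then $[T,B_\mu]$ has degree at most $\ell d-1$, which is smaller than $(\ell+1)d-2$ because $d\ge2$. From (\ref{pb}) and linearity we obtain
\begin{equation}
\tr\{t,b_\mu\}_\theta=\theta^{ij}\partial_i\tr(t\,\partial_jb_\mu)=0
\label{trace}
\end{equation}
for every polynomial $t$ in $\phi,b_1,\dots,b_m$.

Consider the joint eigenvalues of $b(u)=(b_1(u),\dots,b_m(u))$, which are points of $\mathbb R^m$. The number of distinct ones is the dimension of the unital algebra generated by the $b_\mu(u)$. This is the rank of a matrix with polynomial entries, so it is maximal outside a proper algebraic subset $\mathcal Z\subset\mathbb R^m$. Near a point outside $\mathcal Z$ we can write
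\begin{equation}
b_\mu(u)=\sum_\alpha\lambda^\alpha_\mu(u)\,\pi_\alpha(u),
\end{equation}
with smooth, distinct $\lambda^\alpha\in\mathbb R^m$ and smooth orthogonal projections $\pi_\alpha$.

Take $t=g(b)\phi^2$ in (\ref{trace}), with $g$ any polynomial. Since $t$ commutes with $\pi_\alpha$, we have $\tr(t\,\partial_j\pi_\alpha)=0$. With $\tau_\alpha(x)=\tr(v(x)\pi_\alpha(u))$, equation (\ref{trace}) becomes
\begin{equation}
\sum_\alpha\Big(g(\lambda^\alpha)\{\tau_\alpha,\lambda^\alpha_\mu\}_\theta
+\tau_\alpha\sum_\nu(\partial_\nu g)(\lambda^\alpha)\{\lambda^\alpha_\nu,\lambda^\alpha_\mu\}_\theta\Big)=0 .
\end{equation}
The values and gradients of $g$ at the distinct points $\lambda^\alpha$ can be chosen freely. Moreover $\tau_\alpha\ge c|x|^{2d}$ with $c>0$, by confinement. Hence, for each $\alpha$ and $x\ne0$,
\begin{equation}
\{\lambda^\alpha_\nu,\lambda^\alpha_\mu\}_\theta=0,\qquad \{\tau_\alpha,\lambda^\alpha_\mu\}_\theta=0 .
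\label{inv}
\end{equation}

Suppose that the Jacobian $\partial\lambda^\alpha/\partial u$ is invertible at some $u_0\notin\mathcal Z$, which we may take to be nonzero. The first equation in (\ref{inv}) then gives $\theta^{\nu\mu}=0$ for $\mu,\nu\le m$. The second gives $w^i\partial_i\tau_\alpha=0$ on the affine space $u=u_0$, where $w^i=\theta^{i1}$. The vector $w$ is tangent to that space, and it is nonzero because $\theta$ is invertible. So $\tau_\alpha$ is constant along a line, which contradicts its growth.

All the Jacobians therefore have zero determinant. By Sard's theorem the joint eigenvalues attained outside $\mathcal Z$ form a null set. Those attained on $\mathcal Z$ form a semialgebraic set of dimension less than $m$, since there are finitely many for each $u$. Thus some $\lambda\in\mathbb R^m$ is never a joint eigenvalue. Using $\{\xi^\mu,\phi\}=2b_\mu$ we find
\begin{equation}
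(\phi-\lambda_\mu\xi^\mu)^2=(\phi-b_\mu\xi^\mu)^2+\sum_\mu(b_\mu-\lambda_\mu)^2>0
\qquad\text{on all of }\mathbb R^D.
\label{shift}
\end{equation}
The constant Hermitian matrix $\lambda_\mu\xi^\mu$ anticommutes with $\gamma^i$ and $\Gamma$, so it has the same block form as $\Phi$ in (\ref{block}). Case (a) of Section 2 gives $\ind\beta=0$, contrary to (\ref{index}). We conclude that $m=0$.

It follows that $K$ is an orthogonal complex structure, as is familiar from sigma models and Dirac operators \cite{agf,klw}. By (\ref{basic}),
\begin{equation}
\eta^i=K^{ij}\gamma^j,\qquad \partial_i\Phi_2=K^{ij}\partial_j\Phi .
\label{cr}
\end{equation}

We can now exclude a third supercharge. It would satisfy (\ref{cr}) with another complex structure $K'$. Since $\{\gamma_2^i,\gamma_3^j\}=2(KK'^T)^{ij}$, the invertible matrix $L=KK'^T$ is antisymmetric by (\ref{polar}). Let $h$ be the Hessian of any entry $\phi_{pq}$ of $\phi$. By (\ref{cr}), $Kh$ and $K'h$ are symmetric. So $h$ anticommutes with $K$ and $K'$ and commutes with $L$, which makes $L^Th$ antisymmetric. Euler's identity gives
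\begin{equation}
(d-1)\,(Lx)\cdot\nabla\phi_{pq}=x^TL^Th\,x=0 .
\end{equation}
Case (b) of Section 2 gives $I=0$, again a contradiction. Hence $\N=2$.

It remains to describe the two supercharges. Choose orthonormal coordinates $(x_r,y_r)$, $r=1,\dots,k$, in which $\eta^{x_r}=-\gamma^{y_r}$ and $\eta^{y_r}=\gamma^{x_r}$. Put
\begin{equation}
Z_r=X_r+iY_r,\qquad \Pi_r=P_{x_r}+iP_{y_r},\qquad c_r=\tfrac12(\gamma^{x_r}-i\gamma^{y_r}).
\end{equation}
The $c_r$ are fermionic annihilation operators. The relations (\ref{cr}) are the Cauchy--Riemann equations for $\Psi=\frac12(\Phi+i\Phi_2)$. The nilpotent charge $\Q=\frac12(Q_1+iQ_2)$ therefore takes the form
\begin{equation}
\Q=\sum_r c_r\Pi_r+\Psi(Z),\qquad \{\Psi,c_r\}=\{\Psi,c_r^\dag\}=0,\qquad \Psi^2=0 .
\label{holo}
\end{equation}

The $Z_r$ must also commute with each other. The right multiplications $\tilde Z_r$ commute with $\Q$, and they are bounded relative to $Q(0)$, hence to $Q_1$. By essential self-adjointness, the Hilbert space is the orthogonal sum of $\ker H$ and the closures of $\Q\mathcal S$ and $\Q^\dag\mathcal S$. For $\psi,\psi'\in\ker H$ we have $\tilde Z_s\psi\perp\Q^\dag\mathcal S$ and $\tilde Z_r^\dag\psi'\perp\Q\mathcal S$. Thus $(\tilde Z_r^\dag\psi'|\tilde Z_s\psi)=(\psi'|z_rz_s\psi)$, where $z_r$ is the compression of $\tilde Z_r$ to $\ker H$. The commutator $[z_r,z_s]$ therefore equals the number $[\tilde Z_r,\tilde Z_s]=-[Z_r,Z_s]$. Taking the trace over the nonzero finite dimensional space $\ker H$ shows that this number is zero.

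Conversely, for any odd $\Q$ of the form (\ref{holo}) we have $\Q^2=0$, and the terms linear in $P$ cancel in $\{\Q,\Q^\dag\}$. So $\Q$ defines two supercharges for a Hamiltonian (\ref{ham}).

Finally, on the plane the bound extends to $d=1$. There $K$ has a single independent entry, so if $\N\ge3$ we can rotate $Q_2$ and $Q_3$ to make $K=0$. Then $m=2$, $B_\mu=W^\mu$, and (\ref{basic}) and (\ref{comm}) give
\begin{equation}
[\Phi,B_\mu]=i\,\partial_\mu\Phi_2+i\gamma^j\partial_jB_\mu .
\end{equation}
The right side anticommutes with $\eta^\nu$, so $[B_1,B_2]=0$ exactly. Equation (\ref{trace}) then holds for $t=g(b)$. This yields the first equation in (\ref{inv}), with $\tau_\alpha$ replaced by the rank of $\pi_\alpha$ in the derivation. On the plane that equation says that the Jacobian determinant vanishes, and (\ref{shift}) gives $I=0$ as before. We have proved the following.

\begin{theorem}\label{th1}
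Let $V$ be confining, let $I\ne0$, and let the fermions be canonical. If $d\ge2$ or $D=2$, then $\N\le2$. If $d\ge2$ and $\N=2$, then in suitable orthonormal coordinates $\frac12(Q_1+iQ_2)$ has the holomorphic form (\ref{holo}), with $[Z_r,Z_s]=0$.
\end{theorem}

\subsection{Arbitrary fermions}\label{arb}

We now drop the assumption on the fermions and suppose instead that $I$ is odd and $d\ge D$. Note that $I$ is odd exactly when the number of zero energy states is odd. The idea is to count the low lying eigenvalues of $\Phi^2=\Phi_1^2$ on $\mathcal H_c\otimes\mathbb C^n$ in two ways.

Let $\nu(E)$ be the number of eigenvalues of $\Phi^2$ below $E>0$. The nonzero spectra of $\beta^\dag\beta$ and $\beta\beta^\dag$ coincide. By (\ref{block}) and (\ref{index}),
\begin{equation}
2^{-k}\nu(E)\equiv\dim\ker\beta+\dim\ker\beta^\dag\equiv1\pmod 2 .
\label{parity}
\end{equation}

Let $V_0$ be the sum of the terms of $V$ of degree at least $d$. By (\ref{basic}), $V_0$ commutes with every $\gamma_a^i$, and $R=V_0-\Phi^2$ has degree at most $d-1$. Also $V_0$ commutes with $\Gamma$, since $H$ does. Each eigenspace of $V_0$ thus carries the $\N+1$ anticommuting involutions $\Gamma,\gamma_1^1,\dots,\gamma_\N^1$. Its dimension is consequently a multiple of $2^{\lfloor(\N+1)/2\rfloor}$.

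To compare the two operators we look for a large spectral gap. By (E1), $\Lambda^{2d}\le C(1+\Phi^2)$. The min-max principle and the operator monotonicity of fractional powers give, for $E\ge1$,
\begin{equation}
\nu(E)\le CE^{k/d},\qquad \|Ru\|\le C\|(1+\Phi^2)^{(d-1)/2d}u\| .
\end{equation}
By the first bound there are arbitrarily large $E$ whose distance from the spectrum of $\Phi^2$ is at least $cE^{1-k/d}$, with $c>0$ fixed. For these $E$ the second bound gives
\begin{equation}
\|R(\Phi^2-E)^{-1}\|\le C\sup_{s\in{\rm spec}\,\Phi^2}\frac{(1+s)^{(d-1)/2d}}{|s-E|}\le C'E^{(D-1-d)/2d}.
\end{equation}
The exponent is negative, so we can fix $E$ such that this norm is less than one. Then $E$ is not an eigenvalue of $\Phi^2+tR$ for any $t\in[0,1]$.

These operators are self-adjoint on a common domain and uniformly bounded below. They have compact resolvent, and their eigenvalues vary continuously with $t$. Hence $V_0$ has exactly $\nu(E)$ eigenvalues below $E$. Comparison with (\ref{parity}) gives $\lfloor(\N+1)/2\rfloor\le k$, which proves the following.

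\begin{theorem}\label{th2}
Let $V$ be confining with $d\ge D$, and let $I$ be odd. Then $\N\le D$. In particular, on the noncommutative plane every anharmonic confining Hamiltonian with an odd number of zero energy states has $\N\le2$, whatever its number of components.
\end{theorem}

On the plane this is the smallest bound possible, since any supercharge $Q$ has the partner $i\Gamma Q$ \cite{ghosh}.

\subsection{Application to four component Hamiltonians}

Let $D=2$, $n=4$ and $[X,Y]=i\theta$ with $\theta\ge0$. Let $V$ be any Hermitian matrix polynomial, and suppose that $\N\ge3$. Both eigenspaces of $\Gamma$ have dimension two. For a unit vector $e\in\mathbb R^3$ write
\begin{equation}
\sum_{a=1}^3e_aQ_a=\begin{pmatrix}0&\D(e)^\dag\\ \D(e)&0\end{pmatrix},\qquad
\D(e)=A(e)P_x+A'(e)P_y+C(e),
\end{equation}
with coefficients linear in $e$. By the Clifford relations and (\ref{basic}), $A$ and $A'$ are unitary, while $A^\dag A'$, $A^\dag C$ and $A'^\dag C$ are anti-Hermitian. The matrices $A_1^\dag A_2$ and $A_1^\dag A_3$ are anticommuting anti-Hermitian unitaries. We can therefore choose bases in which $A(e)=\sigma(e):=\sum_ae_a\sigma_a$.

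Let $M(e)=e\cdot l+\sigma(Je)$ be a general $2\times2$ matrix linear in $e$, with $l\in\mathbb C^3$ and $J$ a complex $3\times3$ matrix. Then
\begin{equation}
\sigma(e)M(e)=e\cdot Je+(e\cdot l)\,\sigma(e)+i\sigma(e\times Je).
\end{equation}
This is anti-Hermitian for all $e$ exactly when ${\rm Re}\,l=0$, ${\rm Re}\,J$ is antisymmetric and ${\rm Im}\,J$ is a multiple of the identity. The solutions form a real space of dimension seven. They are exhausted by $M(e)=i[\kappa\sigma(e)+\sigma(s)\sigma(e)+\sigma(e)\sigma(t)]$ with $\kappa\in\mathbb R$ and $s,t\in\mathbb R^3$, for which
\begin{equation}
\sigma(e)M(e)=i\,[\kappa+\sigma(t+R_es)],\qquad R_es=2(e\cdot s)e-s .
\label{seven}
\end{equation}
As $e$ varies, $R_es$ covers the sphere of radius $|s|$.

Apply (\ref{seven}) first to $A'$. Unitarity requires $\kappa(t+R_es)=0$ and $\kappa^2+|t+R_es|^2=1$. If $\kappa\ne0$, then $A'=\pm iA$. In that case $A^\dag C$ is both Hermitian and anti-Hermitian, so $C=0$ and $V=0$. If $\kappa=0$, then one of $s,t$ vanishes and the other is a unit vector. Exchanging the eigenspaces of $\Gamma$ exchanges these two possibilities. After a rotation we may thus assume $A'(e)=i\sigma(e)\sigma_3$.

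Next apply (\ref{seven}) to each coefficient of $C$, so that $\kappa,s,t$ now denote Hermitian polynomials. The condition on $A'^\dag C$ says that $\kappa+\sigma(t+R_es)$ anticommutes with $\sigma_3$ for all $e$. Hence $\kappa=0$, $s=0$ and $t_3=0$. With $p=t_1-it_2$ and $\Pi=P_x+iP_y$ we obtain $\D(e)=\sigma(e)\D$, where
\begin{equation}
\D=\begin{pmatrix}\Pi&ip\\ ip^\dag&\Pi^\dag\end{pmatrix},\qquad
\D\D^\dag=\begin{pmatrix}P^2+pp^\dag&-2\partial_{\bar z}p\\ -2(\partial_{\bar z}p)^\dag&P^2+p^\dag p\end{pmatrix}.
\label{dd}
\end{equation}

The block $\sigma(e)\D\D^\dag\sigma(e)$ of $H$ cannot depend on $e$. So $\D\D^\dag$ is proportional to the unit matrix, which means that $p=p(Z)$ is holomorphic and $[p,p^\dag]=0$. For $\theta=0$ the second condition is automatic. This is Wess--Zumino quantum mechanics \cite{jll}, and $i\D$ supplies a fourth supercharge. For $\theta>0$ we have $[Z,Z^\dag]=2\theta$. If $p=p_dZ^d+\cdots$ has degree $d\ge1$, normal ordering gives
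\begin{equation}
[p,p^\dag]=\sum_{j=1}^d\frac{(2\theta)^j}{j!}\,p^{(j)}(Z)^\dag\,p^{(j)}(Z)\ \ge\ d!\,(2\theta)^d|p_d|^2>0 .
\label{split}
\end{equation}
So $p$ must be constant, and the classification is complete.

\begin{theorem}\label{th3}
Let $D=2$, $n=4$ and $\N\ge3$. For $\theta=0$, $H$ is equivalent by a constant unitary matrix to the Wess--Zumino Hamiltonian $\D^\dag\D\oplus\D\D^\dag$ with a holomorphic polynomial $p$. For $\theta>0$, the potential $V$ is constant.
\end{theorem}

This calculation also makes precise the link with time reversal proposed in \cite{bgs}. For holomorphic $p$ and any $\theta$, the operator $\D$ defines an $\N=2$ system. Time reversal changes the sign of $\theta$, and so exchanges the Weyl symbols of the partner potentials $pp^\dag$ and $p^\dag p$ in (\ref{dd}). The only obstruction to $\N=4$ is their difference, which is the part odd under time reversal. By (\ref{split}) and the min-max principle, the $j$th eigenvalues of the two partners, which coincide at $\theta=0$, differ by at least $d!\,(2\theta)^d|p_d|^2$ for every $j$.

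The oscillator is the case $p=\omega Z/2$, where this bound is an equality. Its frequencies are $\omega(\sqrt{1+a^2}\pm a)$ with $a=\omega\theta/4$ \cite{np,ghosh}. The values $\omega|1\pm a|$ given in \cite{bgs} agree with these only to first order. The reason is that the operators $A_\pm$ used there have $[A_+,A_-]=a/\sqrt{|1-a^2|}\ne0$. The reduction from $\N=4$ to $\N=2$ asserted in \cite{bgs} is nevertheless correct, by Theorem \ref{th3}.

\subsection{Application to Wess--Zumino and Witten models}

Suppose that $[Z_r,Z_s]=0$. Let $\mathcal W(z)$ be a polynomial of degree $d+1\ge3$ whose leading form $\mathcal W_0$ has no critical point other than the origin. With $k$ further fermionic modes $c_r'$, take
\begin{equation}
\Psi=\sum_rc_r'\,\partial_r\mathcal W(Z)
\end{equation}
in (\ref{holo}). Then $v=|\nabla\mathcal W_0|^2$, so $V$ is confining.

The leading form of $\beta$ is that of the oscillator, whose index is $\pm1$, composed with the map $\nabla\mathcal W_0$, whose degree is $d^k$. Equations (\ref{fh}) and (\ref{index}) give $|I|=d^k$. The commutative model has the same index, canonical fermions and $\N=4$ \cite{jll,kl}. Terms of lower degree in the supercharge do not change (\ref{fh}). Hence no such counterterms can raise the number of supercharges with canonical fermions above two, and the bound of Theorem \ref{th1} is attained in every even dimension.

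Witten's model with a real superpotential \cite{wit} behaves differently. Its two supercharges have independent fermions, that is $K=0$, and this is the structure behind the factorization in \cite{ioffe,bgs}. By Theorem \ref{th1}, no noncommutative version with independent canonical fermions exists when the potential is anharmonic and confining and the index is nonzero. An example is the superpotential $(x^2+y^2)^2$. In such cases the commutator found in \cite{bgs} cannot be removed by corrections of lower degree.

We close by showing that three hypotheses of Theorem \ref{th1} are needed.

First, two copies of an $\N=2$ system have the four supercharges $Q_1\otimes1$ and $Q_2\otimes\sigma_a$, and index $2I$. So the fermions must be canonical in Theorem \ref{th1}, and ``odd'' cannot be replaced by ``nonzero'' in Theorem \ref{th2}.

Second, the isotropic oscillator on two identical noncommutative planes has each frequency twice. It therefore has $\N=4$, canonical fermions and a unique vacuum. So anharmonicity is needed for $D=4$.

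Third, the index must be nonzero. Take $D=4$ with two mutually commuting planes, and $[Z_1,Z_1^\dag]=-[Z_2,Z_2^\dag]\ne0$. We use a twistor parametrization, with a quadratic constraint of the kind that occurs in the ADHM sigma model \cite{adhm}. For a pair $(a_1,a_2)$ put
\begin{equation}
a_1(\zeta)=a_1+\zeta a_2^\dag,\qquad a_2(\zeta)=a_2-\zeta a_1^\dag .
\end{equation}
The four operators $Z_r(\zeta)$, $\Pi_r(\zeta)$ commute, and $\{c_r(\zeta),c_s(\zeta)\}=0$. The quadrics $q=(z_1^2+z_2^2,\ i(z_1^2-z_2^2),\ 2iz_1z_2)$ satisfy $\sum_jq_j^2=0$. With three further Hermitian Clifford generators $\rho_j$, it follows that
\begin{equation}
\sum_rc_r(\zeta)\Pi_r(\zeta)+\sum_j\rho_j\,q_j(Z(\zeta))=\Q+i\zeta Q_3+\zeta^2\Q^\dag
\end{equation}
squares to zero for all $\zeta$, where $Q_3$ is Hermitian. Expanding in $\zeta$ gives $\Q^2=\{\Q,Q_3\}=0$ and $Q_3^2=\{\Q,\Q^\dag\}$. This is an $\N=3$ system with canonical fermions and a confining quartic potential, $v=2\sum_j|q_j|^2$. Its index vanishes by Theorem \ref{th1}.

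\section{Conclusion}

The halving of supersymmetry found in \cite{bgs} for the planar oscillator is an instance of a general obstruction. For anharmonic confining potentials with canonical fermions and nonzero Witten index, a noncommutative space of any even dimension allows at most two supercharges, and two occur only in holomorphic models. On the plane an odd number of vacua gives the same bound for arbitrary fermions, and a four component system with more than two supercharges is free.

The results concern polynomial potentials and supercharges, an invertible $\theta$, and Hamiltonians without a magnetic field. For noncanonical fermions we have not treated $d<D$, apart from Theorem \ref{th3}, and we do not know whether the bound $\N\le D$ is attained when $D\ge4$.

\end{document}
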